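\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\sur}{\operatorname{sur}}
\newcommand{\Goal}{\mathsf{Goal}}
\newcommand{\Root}{\mathsf{Root}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Flag}{\mathsf{Flag}}
\newcommand{\Child}{\mathsf{Child}}

\title{Undecidability of Sharp Thresholds for Graph Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a graph $F$, the \emph{$F$-bootstrap process} infects an edge of $K_n$ whenever it is the last uninfected edge in a copy of $F$. Balogh, Bollob\'as and Morris asked for which graphs $F$ this process has a sharp threshold when it is started from the random graph $G(n,p)$. We show that their question has no effective answer: sharpness is undecidable, even for connected graphs whose critical exponent is given. In fact, the problem is $\Pi^0_3$-complete, so no criterion for sharpness is logically simpler than the definition. We also obtain a graph whose threshold is sharp along one sequence of values of $n$ and coarse along another. The proof shows that a single graph $F$ can simulate an arbitrary system of inference rules acting on a random relational structure.
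\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H$ be a hypergraph in which some vertices are infected. In the \emph{$\mathcal H$-bootstrap process} of Balogh, Bollob\'as, Morris and Riordan~\cite{BBMR}, a vertex becomes infected as soon as all other vertices of some hyperedge through it are infected. Morrison and Noel~\cite{MN} proved that this process has a sharp threshold, for a random initial infection, when $\mathcal H$ is a suitable random subhypergraph of a nearly regular hypergraph with small codegrees. It is natural to ask exactly when such a threshold is sharp. We study this question for the hypergraphs which motivated their work, in which the vertices are the edges of $K_n$ and the hyperedges are the copies of a fixed graph $F$.

The resulting \emph{$F$-bootstrap process} goes back to Bollob\'as~\cite{Bol}. Throughout, $F$ has at least two edges. A graph $G\subseteq K_n$ \emph{percolates} if infecting its edges leads to the infection of every edge of $K_n$. Let $P_F(n,p)$ be the probability that $G(n,p)$ percolates, and define the \emph{critical probability} $p_c=p_c(n,F)$ by $P_F(n,p_c)=1/2$. The threshold is \emph{sharp} if, for every fixed $\varepsilon\in(0,1)$,
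\[P_F(n,(1-\varepsilon)p_c)\to0\qquad\text{and}\qquad P_F(n,(1+\varepsilon)p_c)\to1 .\]
We call it \emph{coarse} if $P_F(n,p_c/2)$ is bounded away from zero. Both terms may also be applied along a subsequence of values of $n$.

Balogh, Bollob\'as and Morris~\cite[Problem~2]{BBM} asked for a characterisation of the graphs $F$ for which the threshold is sharp. Our main result settles this problem in the negative.

\begin{thm}\label{thm:main}
No algorithm decides whether a given connected graph $F$ has a sharp threshold. Moreover, the set of connected graphs with a sharp threshold is $\Pi^0_3$-complete.
\end{thm}

Recall that a set $X$ is $\Pi^0_3$ if $e\in X$ is equivalent to $\forall i\,\exists j\,\forall l\ R(e,i,j,l)$ for some decidable relation $R$. It is \emph{complete} if, in addition, every $\Pi^0_3$ set reduces to it by a computable map; see~\cite{Soare}. The definition of sharpness has this form, and Theorem~\ref{thm:main} says that none of its three quantifiers can be removed. For instance, neither sharpness nor its failure is equivalent to the existence of a finite ``seed'' graph with some decidable property. Nor is either equivalent to the infimum of a computable rational-valued density, taken over a decidable family of finite graphs, being attained.

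Theorem~\ref{thm:main} follows from the next result, which shows that the difficulty does not lie in finding the exponent of $p_c$. We write $\mathbb N=\{1,2,\dots\}$.

\begin{thm}\label{thm:h}
There is an algorithm which, given a Turing machine computing a function $h:\mathbb N\to\mathbb N$, produces a connected graph $F$ and an integer $\rho$ such that $p_c(n,F)=n^{-1/\rho+o(1)}$ and the following hold.
\begin{enumerate}[(i)]
\item If $h(t)\to\infty$, then the threshold is sharp and $p_c=o(n^{-1/\rho})$.
\item If $h$ is bounded, then the threshold is coarse and $p_c=\Theta(n^{-1/\rho})$.
\item If $\limsup h=\infty$, then the conclusion of (i) holds along a subsequence. If $\liminf h<\infty$, then the conclusion of (ii) holds along a subsequence.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:examples}\leavevmode
\begin{enumerate}[(a)]
\item Sharpness remains undecidable if the exponent of $p_c$ is given and the threshold is promised to be either sharp or coarse.
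\item There is a connected graph whose threshold is sharp along one subsequence and coarse along another. For this graph, $n^{1/\rho}p_c$ is bounded but does not converge.
\item One can construct a connected graph which has a sharp threshold if and only if ZFC is consistent.
\end{enumerate}
\end{cor}

The graphs that we construct are large and artificial. Our results leave open the possibility of a simple criterion within natural classes, such as the balanced graphs of~\cite{BBM}.

\subsection{Connections to Earlier Work}

For $F=K_3$, percolation is the same as connectivity, and the threshold is sharp. Sharp thresholds were established for $K_4$ by Angel and Kolesnik~\cite{AK} and Kolesnik~\cite{Kol}, and for all larger cliques by Bartha, Kolesnik, Kronenberg and Peled~\cite{BKKP}. When only a random collection of copies of $F$ may be used, sharp thresholds were obtained by Kor\'andi, Peled and Sudakov~\cite{KPS} for triangles and by Morrison and Noel~\cite{MN} for strictly $2$-balanced graphs. Coarse thresholds also occur: if $F$ consists of two disjoint edges, then every graph with an edge percolates.

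The closest work on arbitrary $F$ is that of Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii~\cite{KMNPPZ}, who describe the exponent of $p_c$ by a limiting density of graphs which infect a given edge. Friedgut's theorem~\cite{Fri} gives a necessary condition for a threshold to be coarse, and we use it to prove sharpness in Theorem~\ref{thm:h}.

\subsection{Computation in Random Graphs}

The idea of encoding computation in $G(n,n^{-\alpha})$ for rational $\alpha$, using extensions whose expected number is constant, is due to Shelah and Spencer~\cite{SS}. Our bookkeeping of vertices against edges comes from the same source. Their first-order sentences may use negation and many unrelated clauses, whereas we have a single monotone rule. The simulation of Turing machines by inference rules in Section~\ref{sec:program} follows a standard method from logic programming; see~\cite{DEGV}. Uncomputability in a different bootstrap setting, that of monotone cellular automata on $\mathbb Z^d$, was announced by Balister, Bollob\'as, Morris and Smith~\cite{BBMS}.

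\subsection{Structure of the Paper}

Section~\ref{sec:outline} states the two results on which the proof rests, and Section~\ref{sec:tools} collects probabilistic tools. We construct $F$ in Section~\ref{sec:construction} and analyse the $F$-bootstrap process in Sections~\ref{sec:sub} and~\ref{sec:super}. In Section~\ref{sec:program} we design the system of rules which $F$ simulates. The results above are deduced in Section~\ref{sec:final}.

\section{Outline of the Proof}\label{sec:outline}

\subsection{Programs}

We first pass to a setting with many directed rules.

\begin{defn}
A \emph{program} $\Pi$ consists of
\begin{itemize}
\item finitely many binary relation symbols, each with a positive integer \emph{weight},
\item a symbol $\Goal$ which has no arguments and has weight one, and
\item finitely many \emph{rules} $B_1\wedge\dots\wedge B_k\to C$.
\end{itemize}
Each \emph{premise} $B_i$ has the form $R(u,v)$, where $R$ is a binary symbol and $u,v$ are variables. The \emph{conclusion} $C$ either has this form or is $\Goal$. We abbreviate $R(u,u)$ to $R(u)$.
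\end{defn}

A \emph{fact} over a finite set $U$ is either $\Goal$ or an expression $R(u,v)$ with $u,v\in U$; its weight is that of its symbol. An \emph{instance} of a rule is obtained by substituting elements of $U$, not necessarily distinct, for its variables. The \emph{closure} of a set of \emph{initial} facts is the smallest superset which contains the conclusion of an instance whenever it contains the premises.

Let $|U|=N$, and let each fact of weight $w$ be initial with probability $q^w$, independently. Define $\theta(N,q)$ to be the probability that the closure contains $\Goal$. This function is increasing in both arguments, and $\theta(N,q)\ge q$. The following theorem says that percolation can be made to depend on the ratio $\theta/p$.

\begin{thm}\label{thm:sim}
From a program $\Pi$ one can compute a connected graph $F$ and positive integers $\rho,a,m,L$ with the following properties. Write $x=np^\rho$.
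\begin{enumerate}[(i)]
\item There is a constant $C$ such that, if $p^{1/m}\le x\le1$, then
\[P_F(n,p)\le Cx^a\left(\frac{\theta(\lceil Cx^mp^{-4}\rceil,2p)}{p}\right)^{L}+o(1).\]
\item For every fixed $x\in(0,1]$ there is $c>0$ such that
\[P_F(n,p)\ge1-\exp\left(-c\left(\frac{\theta(\lfloor cp^{-4}\rfloor,p/4)}{p}\right)^{L}\right)-o(1).\]
\end{enumerate}
\end{thm}

The graph $F$ has one part for each rule, built from a dense \emph{hub} and some \emph{units} attached to it. The random graph contains about $p^{-L}$ hubs. Each has about $p^{-4}$ units, which play the role of $U$, and facts are represented by edges.

There are two obstacles. First, the process can infect any edge of $F$, so rules can run backwards. We represent a premise by pairs of edges which imply one another, and then a backward step yields nothing new. Second, nothing happens unless $F$, minus an edge, occurs in $G(n,p)$. Hence the premises of every rule hold by accident somewhere, and no single rule can be allowed to trigger percolation. We therefore run $L$ independent copies of $\Pi$ at each hub, where $L$ is large. If all of them reach their goals, then a large clique forms. Otherwise, the hub is harmless.

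\subsection{A Branching Process with a Programmable Rate}

A \emph{marking machine} is a Turing machine with one tape, having cells $0,1,2,\dots$, which starts at cell $0$ with all other cells blank and never halts. Some non-blank symbols are called \emph{marked}, and cell $0$ always holds a marked symbol. Let $g(l)$ be the number of marked cells at time $l$, so that $1\le g(l)\le l+1$.

We construct a program which grows a random tree. An individual in generation $l$ has about $yg(l)$ children, where $y=Nq^4$, and produces $\Goal$ with probability $q^2$.

\begin{prop}\label{prop:branch}
From a marking machine one can compute a program with the following properties.
\begin{enumerate}[(a)]
\item Suppose that $y=Nq^4\le1$. Let $K\in\mathbb N$ and $\Gamma=\max_{0\le i\le j\le K}\prod_{i\le l<j}yg(l)$. Then
\[\theta(N,q)\le q+\prod_{0\le l<K}yg(l)+O\left(q^2K^3\Gamma^2\right),\]
where the implicit constant depends only on the machine.
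\item Fix $y\in(0,1]$, let $q$ be sufficiently small and let $N\ge yq^{-4}$. Suppose that $J\le\log(1/q)$ and that $g(l)\ge100/y$ whenever $J\le l\le J+4\log(1/q)$. Then
\[\theta(N,q)\ge c_0(y/10)^{J+1}q^{1/2},\]
where $c_0>0$ is an absolute constant.
\end{enumerate}
\end{prop}

If $g$ is bounded and $x$ is small, then the tree is subcritical and $\theta=\Theta(p)$. Percolation then hinges on a rare hub at which all $L$ goals are initial, which gives a coarse threshold. If $g\to\infty$, then $\theta\gg p$ for every fixed $x$. This moves $p_c$ just below $n^{-1/\rho}$, where Friedgut's theorem forces the threshold to be sharp.

\section{Probabilistic Tools}\label{sec:tools}

We use the Chernoff bound and Harris' inequality, both of which can be found in~\cite{JLR}. The latter states that an increasing event and a decreasing event in a product space are negatively correlated.

For a fixed integer $\rho$, define the \emph{surplus} of a graph $H$ by
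\[\sur(H)=\rho|V(H)|-|E(H)|.\]
If $x=np^\rho$, then $n^{|V(H)|}p^{|E(H)|}=x^{|V(H)|}p^{-\sur(H)}$. Given a set $R\subseteq V(H)$ of \emph{roots} and $W\subseteq V(H)\setminus R$, let $\sur(W/R)$ be $\rho|W|$ minus the number of edges inside $W$ or between $W$ and $R$.

\begin{lem}\label{lem:extension}
Suppose that $\sur(W/R)>0$ for every non-empty $W\subseteq V(H)\setminus R$, and that $np^\rho$ is a positive constant. Fix images for the roots and a set of $n-o(n)$ other vertices. Then, with high probability, there are $\Theta(p^{-\sur((V(H)\setminus R)/R)})$ injections of $V(H)\setminus R$ into this set which map every edge not contained in $R$ to an edge of $G(n,p)$.
\end{lem}

\begin{proof}
The mean $\mu$ has the stated order. Pairs of injections which overlap in the image of a non-empty set $W$ contribute $O(\mu^2p^{\sur(W/R)})=o(\mu^2)$ to the variance. Now apply Chebyshev's inequality.
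\end{proof}

\begin{thm}[Friedgut~{\cite[Section~1]{Fri}}]\label{thm:friedgut}
For all $C,\tau>0$ there are constants $b_1,b_2>0$ and a finite set $B$ of rationals such that the following holds for large $n$. Let $\mu(p)$ be the probability that $G(n,p)$ has a given monotone graph property. If $\tau\le\mu(p)\le1-\tau$ and $p\mu'(p)\le C$, then $b_1n^{-\beta}\le p\le b_2n^{-\beta}$ for some $\beta\in B$.
\end{thm}

\begin{cor}\label{cor:friedgut}
If $p_c=n^{-1/\rho+o(1)}$ and $p_c=o(n^{-1/\rho})$ along a sequence of values of $n$, then the threshold is sharp along this sequence.
\end{cor}

\begin{proof}
Otherwise, there are $\varepsilon\in(0,1/2)$ and a subsequence on which $P_F(n,(1-\varepsilon)p_c)\ge\varepsilon$ or $P_F(n,(1+\varepsilon)p_c)\le1-\varepsilon$. By the mean value theorem, the hypotheses of Theorem~\ref{thm:friedgut} hold, with $\tau=\varepsilon$ and $C=1/\varepsilon$, at some $p\in[p_c/2,2p_c]$. For large $n$ we must have $\beta=1/\rho$, which contradicts $p_c=o(n^{-1/\rho})$.
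\end{proof}

\section{The Construction}\label{sec:construction}

Fix a program $\Pi$. Let $w$ be the largest total weight of the premises of one of its rules, and set
\[\lambda=\max\{21,2w+1\},\qquad L=\lambda+4.\]
Take $L$ copies $\Pi_1,\dots,\Pi_L$ of $\Pi$ with disjoint sets of symbols, and denote their goals by $r_1,\dots,r_L$. Add symbols $D_1,\dots,D_L$ of weight $5$, together with the rules
\[r_1\to D_1(u)\qquad\text{and}\qquad D_{j-1}(u)\wedge r_j\to D_j(u)\quad(2\le j\le L).\]
Call the resulting system $\Pi^+$; its facts and closures are defined as for programs.

Let $m$ be an even integer which is at least $2L+20$ and at least four times the total weight of the binary symbols of $\Pi^+$. Finally, let $\rho$ be large in terms of $L$ and $m$, and put
\[d=\lfloor\sqrt\rho\rfloor,\qquad a=2\rho+1+d.\]
In this section and in Subsections~\ref{sub:sparse} and~\ref{sub:closed}, implicit constants depend only on $L$ and $m$, and are computable from them. Thus a suitable $\rho$, and a graph $A$ as below, can be found by search.

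\subsection{Hubs and Units}

The hub is an almost complete graph which is far from having any symmetry. The proof of the next lemma is the usual one for the asymmetry of random graphs; see~\cite{KSV}.

\begin{lem}\label{lem:hub}
For large $\rho$ there is a graph $A$ on $a$ vertices such that
\begin{enumerate}[(A1)]
\item $\sur(A)=L-1$,
\item every vertex is non-adjacent to at most $2d$ others,
\item every permutation of $V(A)$ other than the identity maps at least $d/10$ edges to non-edges, and
\item $\sur(A[S])\ge\frac\rho3\min\{|S|,a-|S|\}$ for every $S\subseteq V(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (A1) asks for exactly $ad/2+L-1$ non-edges. Start by making each pair a non-edge with probability $d/(a-1)$, independently. With high probability there are $ad/2+O(\rho^{0.9})$ non-edges, and at most $3d/2$ at each vertex.

A permutation $\pi$ which moves $s\ge2$ vertices moves at least $s(a-2)/2$ pairs. From its cycles on pairs we can select at least $s(a-2)/6$ couples $(e,\pi(e))$, no two of which share a pair. The number of couples in which $e$ is an edge and $\pi(e)$ is not is binomial, with mean at least $sd/7$. It is less than $sd/14$ with probability at most $e^{-sd/56}$. Since $\sum_{s\ge2}a^se^{-sd/56}=o(1)$, we may assume that this happens for no $\pi$.

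The graph and its complement both contain matchings of size $\Omega(\rho)$. So we can achieve (A1) by adding or deleting a matching. Then (A2) holds. At most $s$ of the couples for $\pi$ are affected, and so (A3) holds too.

If $|S|\le\rho$, then $\sur(A[S])\ge\rho|S|-\binom{|S|}2\ge\rho|S|/2$. Otherwise, put $t=a-|S|\le\rho+d$. By (A2), at least $t(2\rho-d)-\binom t2$ edges meet $V(A)\setminus S$. Hence $\sur(A[S])\ge t(\rho-d-t/2)\ge\rho t/3$, which proves (A4).
\end{proof}

Choose sets $P_1,\dots,P_m\subseteq V(A)$ with
\[|P_1|=\rho-m/2-2\qquad\text{and}\qquad|P_i|=\rho-m/2+1\quad(2\le i\le m),\]
so that each contains $d$ vertices lying in none of the others. A \emph{unit} $u$ over $A$ consists of new vertices $u_1,\dots,u_m$, where $u_i$ has \emph{label} $i$. We join $u_i$ to every vertex of $P_i$. We also join all pairs in the unit except for the pairs $u_{2i-1}u_{2i}$, whose labels we call \emph{matched}.

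For $I\subseteq[m]$, let $s(I)=\sur(\{u_i:i\in I\}/V(A))$. This equals half the number of edges between the vertices with labels in $I$ and the rest of the unit, plus $3$ if $1\in I$. Hence
\begin{equation}\label{eq:unit}
s([m])=3\qquad\text{and}\qquad s(I)\ge\frac{m-2}2\ge L+9\quad\text{for }\emptyset\ne I\subsetneq[m].
\end{equation}

\subsection{Rule Graphs}

The \emph{frame} on a set $U$ consists of $A$ and one unit for each $u\in U$. To every fact of $\Pi^+$ over $U$, of weight $k$ say, we assign $k$ \emph{slots}. Each slot is a list of two non-edges of the frame, chosen as follows.
\begin{itemize}
\item The slots of $r_1,\dots,r_L$ use $2L$ distinct non-edges of $A$.
\item For each binary symbol $R$ of weight $k$ and each $b\in[k]$, reserve two indices $i,i'\in[m/2]$, never reserving an index twice. The $b$th slot of $R(u,v)$ consists of $u_{2i-1}v_{2i}$ and $u_{2i'-1}v_{2i'}$.
\end{itemize}
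No pair lies in two slots. The \emph{rule graphs} are the following, up to renaming units.
\begin{enumerate}[(F1)]
\item The graph $A$, and the frame on one element.
\item For each slot of each fact: the frame on the elements occurring in the fact, with both pairs of the slot added as edges.
\item For each instance of a rule of $\Pi^+$ whose conclusion is not one of its premises, and each slot of the conclusion: the frame on the elements occurring in the instance, with both pairs of every slot of every premise, and the first pair of the chosen slot.
\item The frame on two elements $u,v$, with both pairs of every slot of $D_L(u)$ and $D_L(v)$, and the edge $u_1v_1$.
\end{enumerate}
List the rule graphs as $R_1,R_2,\dots$ and fix two vertices $z,z'$ of $A$. Define $F$ to be the disjoint union of the rule graphs, together with a \emph{bridge} from the copy of $z$ in each $R_i$ to the copy of $z'$ in $R_{i+1}$. Clearly $F$ is connected.

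\begin{lem}\label{lem:positive}
Every subgraph of a rule graph with at least one vertex has surplus at least $3$.
\end{lem}

\begin{proof}
First count only edges of the frame. If the subgraph meets $A$, then its surplus is at least $L-1$, by (A1), (A4) and \eqref{eq:unit}. Otherwise, its surplus is at least $\rho-m\ge L-1$. A rule graph has at most $\lambda=L-4$ further edges.
\end{proof}

\section{The Subcritical Case}\label{sec:sub}

In this section we prove Theorem~\ref{thm:sim}(i). Most of the argument is deterministic.

\subsection{Sparse Graphs}\label{sub:sparse}

Call a graph $G$ \emph{sparse} if every subgraph with at most $a^3$ vertices has non-negative surplus. A \emph{hub} of $G$ is an injection $\phi:V(A)\to V(G)$ which maps all but at most one of the edges of $A$ to edges of $G$. A \emph{unit at $\phi$} is an extension of $\phi$ to the frame on one element, under which all but at most one of the additional edges are mapped to edges of $G$. We also use these words for the corresponding sets of $a$ and $m$ vertices.

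The images of the edges of the frame are called \emph{frame edges}, whether or not they lie in $G$. The frame edges of a hub which lie in $G$ form a subgraph of surplus at most $L$. Adding a unit increases the surplus by at most $4$.

A vertex outside a hub is \emph{attached} to it if it has at least $\rho-m$ neighbours there in $G$. Every vertex of a unit is attached to its hub.

\begin{lem}\label{lem:disjoint}
Let $G$ be sparse.
\begin{enumerate}[(a)]
\item Distinct hubs are disjoint.
\item A vertex outside a hub has at most $\rho+L$ neighbours in it.
\item A vertex attached to a hub neither lies in, nor is attached to, any other hub.
\item Units are disjoint from all hubs and from each other.
\end{enumerate}
\end{lem}

\begin{proof}
We show that each failure gives a small subgraph of negative surplus.

If two distinct hubs have the same vertex set, then (A3) gives a subgraph of surplus at most $L-d/10+1$. If they overlap in the image of a non-empty proper subset $S$ of $V(A)$, then their union has surplus at most $2L-\sur(A[S])\le2L-\rho/3$. This proves (a), and (b) is immediate.

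The two failures of (c) give subgraphs of surplus at most $2L-(\rho-m)$ and $2L+\rho-2(\rho-m)$, respectively.

For (d), it remains to consider two distinct units at the same hub. A common vertex with different labels $i,j$ in the two units has at least $|P_i\cup P_j|-2\ge\rho-m+d$ neighbours in the hub, contradicting (b). So the units coincide on a set $I\subsetneq[m]$ of labels and are otherwise disjoint. If $I\ne\emptyset$, then the hub and the two units span a subgraph of surplus at most $L+8-s(I)<0$, by \eqref{eq:unit}.
\end{proof}

From now on, let $G$ be sparse. Each hub, together with the set $U$ of its units, is a copy of the frame on $U$ with a few edges missing. So it carries slots for all facts of $\Pi^+$ over $U$. Declare a fact to be \emph{initial} if each of its slots contains an edge of $G$, and form the closure separately at each hub. A hub is \emph{successful} if its closure contains all of $r_1,\dots,r_L$. A unit $u$ is \emph{ready} if the closure at its hub contains $D_L(u)$.

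\begin{lem}\label{lem:ready}
A hub which is not successful has at most $L$ ready units.
\end{lem}

\begin{proof}
Suppose that $r_j$ is not in the closure and that $u$ is ready. Tracing the derivation of $D_L(u)$ backwards, we find that $D_i(u)$ is initial for some $i\ge j$. So $u$ spans five edges of $G$ which are not frame edges. A hub with $L+1$ such units would give a subgraph of surplus at most $L+(4-5)(L+1)<0$.
\end{proof}

\subsection{A Closed Supergraph}\label{sub:closed}

Suppose that no hub is successful. Call a slot \emph{filled} if it contains an edge of $G$ or its fact lies in the closure. A fact lies in the closure if and only if all of its slots are filled. Let $G^*$ be obtained from $G$ by adding all frame edges and the following \emph{derived edges}:
\begin{itemize}
\item both pairs of every filled slot,
\item the edge $u_1v_1$, for any two ready units $u,v$ at the same hub, and
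\item the edge $\phi(z)\phi'(z')$, for any two distinct hubs $\phi,\phi'$.
\end{itemize}
An edge of $G^*$ which is neither a frame edge nor a derived edge is \emph{stray}. All stray edges lie in $G$. Note also that
\begin{equation}\label{eq:one}
\text{a vertex outside a hub sends at most one edge of }G^*\setminus G\text{ into it.}
\end{equation}
The next two lemmas show that the added edges create no new hubs or units.

\begin{lem}\label{lem:nohub}
Every hub of $G^*$ is a hub of $G$.
\end{lem}

\begin{proof}
Let $\psi$ be a hub of $G^*$, with vertex set $W$. In the rest of the proof, hubs and units are those of $G$. Let $S$ be the set of vertices of $W$ which lie in a hub or a unit, and let $W_0=W\setminus S$. If $S=\emptyset$, then $\psi$ uses only edges of $G$, so it is itself a hub, a contradiction. Thus $S\ne\emptyset$.

For $X\subseteq W$, take all hubs and units meeting $X$, the hubs of these units, the vertices of $X\cap W_0$, and the stray edges inside $X$. Since $G$ is sparse,
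\begin{equation}\label{eq:stray}
X\text{ spans at most }\rho|X\cap W_0|+(L+4)|X\cap S|\text{ stray edges.}
\end{equation}

We first bound $|W_0|$. Identify $S$ with its preimage in $A$. Every edge meeting $W_0$ is stray, and the number of such edges used by $\psi$ is at least
\[|E(A)|-|E(A[S])|-1=\rho|W_0|+\sur(A[S])-L.\]
By \eqref{eq:stray}, we get $\sur(A[S])\le(2L+4)|S|$. As $\rho$ is large, (A4) gives $|W_0|=O(1)$.

Next, colour the vertices of units by their labels, with one exception: the vertices $u_1$ of the ready units at each hub receive distinct colours from a palette of $L$ extra colours. This is possible by Lemma~\ref{lem:ready}. Use one further colour for the images of $z$, one for the images of $z'$, and a last colour for all other vertices of hubs. A frame edge or derived edge can join two vertices of the same colour only if they lie in the same hub and have the last colour.

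Let $X\subseteq S$ be a non-empty colour class. Put $b=1$, unless $X$ has the last colour, in which case let $b$ be the largest number of its vertices in one hub. By (A2), each vertex of $X$ lies in at least $|X|-b-2d-1$ stray edges inside $X$. So \eqref{eq:stray} gives $|X|\le b+2d+O(1)$. There are $O(1)$ colours, and hence some hub $\phi$ contains all but $O(\sqrt\rho)$ vertices of $W$.

By (A2) and \eqref{eq:one}, a vertex of $W$ outside $\phi$ would have at least $2\rho-O(\sqrt\rho)$ neighbours in $\phi$ in the graph $G$. This contradicts Lemma~\ref{lem:disjoint}(b), so $W$ is the vertex set of $\phi$. Besides its frame edges, $\phi$ spans at most $L$ stray edges and $2L$ derived edges. Therefore $\psi=\phi$, by (A3).
\end{proof}

\begin{lem}\label{lem:nounit}
Every unit of $G^*$ at a hub $\phi$ is a unit of $G$ at $\phi$.
\end{lem}

\begin{proof}
Let $u$ be a unit of $G^*$ at $\phi$; all other units mentioned are units of $G$. By \eqref{eq:one}, the vertex $u_i$ has at least $|P_i|-2\ge\rho-m$ neighbours in $\phi$ in the graph $G$. By Lemma~\ref{lem:disjoint}(c), it lies in no hub and in no unit at another hub. If it lies in a unit at $\phi$, then it has label $i$ there, by the argument for Lemma~\ref{lem:disjoint}(d).

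Derived edges at vertices of units join equal or matched labels. Hence $u$ uses no derived edge. If $u$ meets no unit, then it uses only edges of $G$, so it is itself a unit, a contradiction. So suppose that it meets $k\ge1$ units, in the sets of labels $I_1,\dots,I_k$. If some $I_j$ is $[m]$, then we are done.

Otherwise, consider the edges required by $u$, other than those which lie inside some $I_j$ or join some $I_j$ to $\phi$. They are not frame edges, so all but at most one of them are stray. Adding them, and the remaining vertices of $u$, to $\phi$ and the $k$ units gives a subgraph of $G$ with surplus at most
\[L+4k+\Big(s([m])-\sum_{j=1}^ks(I_j)+1\Big)\le L+4k+4-k(L+9)<0,\]
by \eqref{eq:unit}. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:closed}
If $G$ is sparse, has more than $a$ vertices and has no successful hub, then $G$ does not percolate.
\end{prop}

\begin{proof}
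Consider a copy of $F$ in which every edge, except possibly one edge $e$, lies in $G^*$. We claim that $e\in G^*$. By Lemmas~\ref{lem:nohub} and~\ref{lem:nounit}, each rule graph is placed on a hub of $G$ and on units at that hub. So the claim holds if $e$ is a bridge or belongs to the frame of a rule graph.

A pair in a slot lies in $G^*$ if and only if the slot is filled. So the claim also holds if $e$ belongs to a slot both of whose pairs are edges of the rule graph.

In the remaining cases, $e$ is the last edge named in (F3) or (F4). For (F3), all slots of the premises are filled. Thus the premises lie in the closure, so does the conclusion, and $e\in G^*$. For (F4), both units are ready, and again $e\in G^*$.

Hence the process started from $G$ never leaves $G^*$. Finally, $G^*$ is not complete, by Lemmas~\ref{lem:nohub} and~\ref{lem:disjoint}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sim}(i)}

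Let $G=G(n,p)$ with $p^{1/m}\le x\le1$. Constants may now depend on $F$. A fixed graph of negative surplus has $O(p)$ copies in expectation, so $G$ is sparse with high probability. The expected number of hubs is $O(x^ap^{-L})$.

Fix an injection $\phi:V(A)\to V(G)$. The expected number of units at $\phi$ is at most $\mu=C_1x^mp^{-4}$ for some constant $C_1\ge1$, and $\mu\ge p^{-3}$. Let $N=\lceil3\mu\rceil$. The probability that there are $N$ disjoint units at $\phi$ is at most $\mu^N/N!\le(e/3)^N=o(n^{-a})$. So, with high probability, every hub has at most $N$ units.

Now fix also a family $U$ of at most $N$ disjoint candidates for units at $\phi$. Let $\mathcal E_U$ be the event that $\phi$ is a hub and its units are exactly the members of $U$. Condition on the status of all pairs in the frame formed by $\phi$ and $U$. Then $\mathcal E_U$ is a decreasing event in the remaining pairs.

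The event that the closure over $U$ contains $r_1,\dots,r_L$ is increasing, and depends only on pairs in slots. Each slot contains an edge with probability at most $2p$, independently, and the programs $\Pi_j$ use disjoint slots. So this event has probability at most $\theta(N,2p)^L$. By Harris' inequality, the same bound holds conditionally on $\mathcal E_U$.

For fixed $\phi$, the events $\mathcal E_U$ are disjoint and imply that $\phi$ is a hub. Summing over $U$ and $\phi$, and applying Proposition~\ref{prop:closed}, we obtain
\[P_F(n,p)\le O(x^ap^{-L})\,\theta(N,2p)^L+o(1),\]
as required.\qed

\section{The Supercritical Case}\label{sec:super}

\begin{proof}[Proof of Theorem~\ref{thm:sim}(ii)]
Fix $x\in(0,1]$. We may assume that $G(n,p)$ contains independent copies $G_1,\dots,G_4$ of $G(n,p/4)$, which we expose in turn.

\emph{Finding hubs and units.} Delete one edge from $A$ and apply Lemma~\ref{lem:extension} with no roots. With high probability, $G_1$ has $\Omega(p^{-L})$ hubs. Similarly, by \eqref{eq:unit}, a given hub has $\Omega(p^{-4})$ units with conditional probability $1-o(1)$. By Markov's inequality, only $o(p^{-L})$ hubs have fewer. Thus there is $c>0$ such that, with high probability, we can choose at least $cp^{-L}$ hubs, and $N=\lfloor cp^{-4}\rfloor$ units at each of them. Since $G_1$ is sparse with high probability, we may assume that these are all disjoint, by Lemma~\ref{lem:disjoint}.

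\emph{Reaching the goals.} At each chosen hub, call a fact over the chosen units initial if each of its slots contains an edge of $G_2$. Different hubs have disjoint slots. So, independently for each hub, the closure contains $r_1,\dots,r_L$ with probability at least $\theta(N,p/4)^L$. With probability at least
\[1-\exp\left(-cp^{-L}\theta(N,p/4)^L\right),\]
this happens at some hub $\phi$. It suffices to show that percolation then occurs with high probability.

\emph{Running the program.} Let $T$ be the vertex set of $\phi$ and its chosen units, so that $|T|=o(n)$. For each $i$, regard the vertices of $R_i$ as the roots of $F$. Every rule graph meets at most two bridges, so Lemma~\ref{lem:positive} shows that Lemma~\ref{lem:extension} applies. Hence, with high probability, for every $i$ the graph $G_3$ contains a copy of $F-V(R_i)$ outside $T$, together with the required bridges to $\phi(z)$ and $\phi(z')$.

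It follows that, whenever a rule graph placed on $\phi$ and its chosen units has just one uninfected edge, this edge becomes infected. The graphs (F1) infect all frame edges. The graphs (F2) infect both pairs of any slot containing an infected pair. Together with the graphs (F3), they infect all slots of all facts in the closure. The closure contains $D_L(u)$ for each chosen unit $u$. So, by (F4), the $N$ vertices $u_1$ come to form an infected clique $Q$.

\emph{Infecting the remaining edges.} Since $Np\gg\log n$, with high probability every vertex outside $Q$ has at least $|V(F)|$ neighbours in $Q$ in the graph $G_4$. Let $v\notin Q$ and $v'\in Q$. Place an edge of $F$ on $vv'$, place the other neighbours of $v$ in $F$ on its $G_4$-neighbours in $Q$, and place the rest of $F$ in $Q$. This shows that $vv'$ becomes infected. Once all edges meeting $Q$ are infected, any other pair is infected by a copy of $F$ whose remaining vertices lie in $Q$.
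\end{proof}

\section{The Branching Program}\label{sec:program}

We now prove Proposition~\ref{prop:branch}. Let $\sigma_j(i)$ be the content of cell $i$ at time $j$, where the state of the machine is recorded in the cell under its head. Then $\sigma_j(i)$ is the blank symbol $\square$ for $i>j$. Setting $\sigma_j(-1)=\#$, there is a function $f$ on triples of symbols such that
\[\sigma_{j+1}(i)=f(\sigma_j(i-1),\sigma_j(i),\sigma_j(i+1)).\]

The program has a symbol $\Root$ of weight $4$, symbols $\Next$, $\Link$ and $\Flag$ of weight $2$, and symbols $\Child$ and $T_\sigma$ of weight $10$, where $\sigma$ ranges over the possible contents of a cell. The ancestors of an individual $u$ serve as its tape, and $T_\sigma(w,u)$ records that the cell represented by $w$ holds $\sigma$. The rules are as follows.
\begin{enumerate}[(R1)]
\item $\Root(u)\to T_{\sigma_0(0)}(u,u)$.
\item $T_\sigma(w,u)\wedge\Next(u,v)\wedge\Link(w,v)\to\Child(u,v)$, for each marked $\sigma$.
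\item $\Child(u,v)\wedge T_\sigma(u,u)\to T_{f(\sigma,\square,\square)}(v,v)$.
\item $\Child(u,v)\wedge\Lambda^-\wedge T_\tau(w,u)\wedge\Lambda^+\to T_{f(\sigma,\tau,\upsilon)}(w,v)$.
\item $T_\sigma(u,u)\wedge\Flag(u)\to\Goal$.
\end{enumerate}
Rule (R4) has four versions. Either $\Lambda^-$ is $\Child(w^-,w)\wedge T_\sigma(w^-,u)$, or it is $\Root(w)$ and $\sigma=\#$. Either $\Lambda^+$ is $\Child(w,w^+)\wedge T_\upsilon(w^+,u)$, or it is omitted, $w$ is the variable $u$, and $\upsilon=\square$.

A \emph{line} of length $j\ge0$ is a sequence $u_0,\dots,u_j$ of distinct elements for which the following facts are initial:
\begin{itemize}
\item $\Root(u_0)$,
\item $\Next(u_l,u_{l+1})$ for each $l<j$, and
\item for each $l<j$, the fact $\Link(u_i,u_{l+1})$ for some $i\le l$ such that $\sigma_l(i)$ is marked.
\end{itemize}
By induction on $j$, the closure contains the facts
\begin{equation}\label{eq:facts}
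T_{\sigma_j(i)}(u_i,u_j)\quad(0\le i\le j)\qquad\text{and}\qquad\Child(u_{j-1},u_j)\quad(\text{if }j\ge1)
\end{equation}
for every line. In particular, it contains $\Goal$ if some line ends at an element $u$ for which $\Flag(u)$ is initial. We call such an element \emph{flagged}.

\begin{proof}[Proof of Proposition~\ref{prop:branch}(a)]
A \emph{collision} is a pair of lines $(\ell,\ell')$, ending at $u$ and $v$ respectively, such that $\Next(u,v)$ is initial but $\ell'$ is not $\ell$ followed by $v$. If two distinct lines end at the same element, then one of them has positive length, and deleting its last element gives a collision.

Suppose that there is no collision, and that no fact with symbol $\Child$ or $T_\sigma$ is initial. Then each element ends at most one line. We claim that (R1)--(R4) derive only facts of the form \eqref{eq:facts}. This is clear for (R1) and (R3). In (R2), the element $u$ ends a line, and $v$ is not on this line because there is no collision. So $v$ extends the line. In (R4), let $u_0,\dots,u_j$ be the line ending at $u$, so that $w=u_i$ for some $i$. By uniqueness of lines, $\Root(w)$ forces $i=0$, the premises involving $w^-$ force $w^-=u_{i-1}$, and those involving $w^+$ force $w^+=u_{i+1}$. Hence the conclusion is $T_{\sigma_{j+1}(i)}(u_i,v)$, and the claim follows.

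Therefore, if the closure contains $\Goal$, then one of the following occurs.
\begin{enumerate}[(1)]
\item The fact $\Goal$ is initial. This has probability $q$.
\item A fact of weight $10$ is initial. This has probability $O(N^2q^{10})=O(q^2)$.
\item There is a line of length $K$.
\item A line of length less than $K$ ends at a flagged element.
\item There is a collision, and all lines have length less than $K$.
\end{enumerate}
In a first moment calculation, the first element of a line contributes a factor of at most $Nq^4=y\le1$, and the element $u_{l+1}$ contributes at most $Nq^4g(l)=yg(l)$. So (3) has probability at most $\prod_{l<K}yg(l)$, and (4) has probability at most $q^2K\Gamma$.

For (5), take a collision $(\ell,\ell')$ of least total length. Any common element of the two lines ends the same initial segment in both, since otherwise there would be a shorter collision. Thus the lines agree on a possibly empty initial segment and are otherwise disjoint. The pair $(u,v)$ is not a step of $\ell$, because $u$ is its last element. Nor is it a step of $\ell'$, since then $\ell'$ would be $\ell$ followed by $v$. So $\Next(u,v)$ contributes an additional factor of $q^2$. There are at most $(K+1)^3$ choices for the two lengths and the size of the common segment. The line $\ell$ and the rest of $\ell'$ each contribute at most $\Gamma$. Hence (5) has probability at most $q^2(K+1)^3\Gamma^2$.
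\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:branch}(b)]
Search $\lfloor N/2\rfloor$ of the elements for one with $\Root(u_0)$ initial. This succeeds with probability at least $y/4$. The other elements form a \emph{pool}.

Starting from $u_0$, we grow a tree of lines in breadth-first order. To process the last element $u$ of a line of length $l$, reveal $\Next(u,v)$ for all $v$ in the pool. Remove those $v$ for which it is initial from the pool, and only for these reveal the $\Link$ facts which decide whether $v$ extends the line. Keep at most one such child if $l<J$, and at most two otherwise. Stop when $M=\lceil q^{-3/2}\rceil$ elements have been found.

The number of elements removed from the pool is dominated by a binomial variable with mean $MNq^2=o(N)$. So the pool retains at least $N/4$ elements, except with probability $e^{-\Omega(N)}$. While it does so, the number of possible children of $u$ dominates a binomial variable with mean $y\min\{g(l),100/y\}/8$. In particular, $u$ has a child with probability at least $y/10$. If $J\le l\le J+4\log(1/q)$, then it has two children with probability at least $0.99$.

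Thus the tree dominates a branching process which reaches generation $J$ with probability at least $(y/10)^J$, and in which each later individual has two children with probability $0.99$. By Chebyshev's inequality, with probability at least an absolute constant, generation $J+i$ of this process then has at least $(3/2)^i$ individuals for every $i$. This exceeds $M$ for some $i\le4\log(1/q)$.

No $\Flag$ fact has been revealed, so one of the $M$ elements found is flagged with probability at least $q^{1/2}/2$. Multiplying these probabilities gives the result. The error $e^{-\Omega(N)}$ is negligible because $J\le\log(1/q)$.
\end{proof}

\section{Sharp and Coarse Thresholds}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
Given a machine for $h$, we build a marking machine which works in stages and keeps its marks on a separate track. In stage $t$ it computes $h(t)$, and then adds or removes marks one at a time until there are exactly $h(t)$. Let $J_t$ be the time at which this is done. The machine then waits for at least $2^{2^s}$ steps, where $s$ is the number of cells it had visited by time $J_t$, before beginning the next stage.

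Since the machine never repeats a configuration, $J_t\le2^{O(s)}$. Hence, for large $t$,
\begin{equation}\label{eq:phase}
g(l)=h(t)\qquad\text{for }J_t\le l\le J_t^3.
\end{equation}
Also, $g(l)$ lies between $h(t)$ and $h(t+1)$ for $J_t\le l\le J_{t+1}$. So $g$ is bounded if $h$ is bounded, and $g\to\infty$ if $h\to\infty$. Put $n_t=\lceil\exp(J_t^2)\rceil$.

Apply Proposition~\ref{prop:branch} to this machine, and let $F$ and $\rho$ be given by Theorem~\ref{thm:sim} for the resulting program. In Theorem~\ref{thm:sim}(i) we have $q=2p$ and $y=Nq^4=O(x^m)$.

\emph{The exponent.} Since $\theta(N,q)\ge q$, Theorem~\ref{thm:sim}(ii) gives
\begin{equation}\label{eq:seed}
\liminf_{n\to\infty}P_F\left(n,(x/n)^{1/\rho}\right)>0\qquad\text{for every fixed }x\in(0,1].
\end{equation}
Taking the union of a bounded number of independent random graphs shows that $p_c=O(n^{-1/\rho})$.

Now fix $\varepsilon\in(0,1/m]$ and let $p=n^{-1/(\rho-\varepsilon)}$, so that $x=p^\varepsilon$. Apply Proposition~\ref{prop:branch}(a) with $K=\lceil2/\varepsilon\rceil$. For large $n$ we have $\Gamma=1$ and $\prod_{l<K}yg(l)=O(p^2)$, so $\theta=O(p)$. By Theorem~\ref{thm:sim}(i), $P_F(n,p)\to0$. Hence $p_c=n^{-1/\rho+o(1)}$.

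\emph{Coarse thresholds.} Suppose that $h(t)\le h_0$ for infinitely many $t$, and let $n=n_t$ for such $t$. Take $x$ to be a constant, small enough that $y\le1/(2h_0)$. Write $J=J_t$ and $K=J^3$. By \eqref{eq:phase} and the bound $g(l)\le l+1$,
\[\Gamma\le J^J=n^{o(1)}\qquad\text{and}\qquad\prod_{l<K}yg(l)\le J^J2^{J-J^3}=o(p).\]
So Proposition~\ref{prop:branch}(a) gives $\theta\le2p+o(p)$. If $h$ is bounded by $h_0$, then the same bound holds for all large $n$, by taking $K=\lceil\log^2n\rceil$ and $\Gamma=1$.

In both cases, Theorem~\ref{thm:sim}(i) gives $P_F(n,p)\le C3^Lx^a+o(1)$. This is less than $1/2$ for a sufficiently small constant $x=x_0$. Thus $p_c\ge(x_0/n)^{1/\rho}$ for these $n$. By \eqref{eq:seed} with $x=2^{-\rho}x_0$, the probability $P_F(n,p_c/2)$ is bounded away from zero. This proves (ii) and the second statement of (iii).

\emph{Sharp thresholds.} Fix $x\in(0,1]$. In Theorem~\ref{thm:sim}(ii) we have $q=p/4$ and $N\ge yq^{-4}$ for some constant $y=y(x)\in(0,1]$. If $h\to\infty$, then Proposition~\ref{prop:branch}(b) applies for all large $n$, with a constant $J$. If $h(t)\to\infty$ along a subsequence, then by \eqref{eq:phase} it applies for $n=n_t$ along that subsequence, with $J=J_t=o(\log n)$.

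In both cases $\theta\ge p^{1/2+o(1)}$, and so $P_F(n,p)\to1$. Since $x$ was arbitrary, $p_c=o(n^{-1/\rho})$ for these $n$. The threshold is sharp by Corollary~\ref{cor:friedgut}. This proves (i) and the first statement of (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial $P_F(n,\cdot)$ has integer coefficients and can be computed from $F$ and $n$. So, for rational $\varepsilon$, one can decide whether
\[P_F(n,(1-\varepsilon)p_c)<\varepsilon\qquad\text{and}\qquad P_F(n,\min\{1,(1+\varepsilon)p_c\})>1-\varepsilon.\]
Sharpness says that, for every rational $\varepsilon\in(0,1)$, there is $n_0$ such that this holds for all $n\ge n_0$. It is therefore a $\Pi^0_3$ property.

Conversely, let $X=\{e:\forall i\,\exists j\,\forall l\ R(e,i,j,l)\}$ with $R$ decidable, and fix $e$. Let $j_i(t)$ be the least $j\le t$ such that $R(e,i,j,l)$ holds for all $l\le t$, or $t+1$ if there is no such $j$. The sequence $(j_i(t))_{t\in\mathbb N}$ is eventually constant if and only if $\exists j\,\forall l\ R(e,i,j,l)$.

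Let $h(t)$ be the least $i\le t$ with $j_i(t+1)\ne j_i(t)$, or $t$ if there is no such $i$. Then $h(t)\to\infty$ if and only if each of these sequences is eventually constant, that is, if and only if $e\in X$. By Theorem~\ref{thm:h}(i) and (iii), this holds if and only if the graph produced from $h$ has a sharp threshold. The graph is computable from $e$, so the problem is $\Pi^0_3$-complete, and in particular undecidable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Given a Turing machine, let $h(t)=1$ if it halts within $t$ steps, and $h(t)=t$ otherwise. By Theorem~\ref{thm:h}, the threshold is coarse if the machine halts and sharp if it does not. This proves (a). Applying the same construction to a machine which searches for a contradiction in ZFC proves (c). For (b), take $h(t)=1$ for odd $t$ and $h(t)=t$ for even $t$.
\end{proof}

\end{document}
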